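\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\te{\theta}
\def\la{\lambda}
\def\si{\sigma}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\cD{\mathcal D}
\def\cH{\mathcal H}

\begin{document}
\title[Self-duality and $q$-Meixner functions]
{Self-duality and the spectral decomposition \\ for the $q$-Meixner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groenevelt and Koelink showed that the $q$-Meixner functions diagonalize a self-adjoint second order $q$-difference operator, and that they extend the $q$-Meixner polynomials to an orthogonal basis. We give a short and self-contained proof of this theorem, including the explicit norms. Self-duality shows that the rows and the columns of the matrix of $q$-Meixner functions are both orthogonal, and this forces the matrix to be a multiple of a unitary one. The proof uses neither the resolvent nor any summation or transformation formula for basic hypergeometric series.
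\end{abstract}

\keywords{$q$-Meixner functions, self-duality, spectral decomposition, indeterminate moment problem}

\maketitle

\section{Introduction}\label{sec:intro}

For most solutions of an indeterminate moment problem the polynomials are not dense in the associated $L^2$-space, see Akhiezer \cite{Akhi}, and one may ask for explicit functions spanning their orthogonal complement. Groenevelt and Koelink \cite{GroeK} answered this question for a family of measures on $-q^\N\cup tq^\Z$ attached to the $q$-Meixner polynomials. They determined the spectral decomposition of a $q$-difference operator $L$, and they obtained an orthogonal basis of $q$-Meixner functions $\phi_\ga$ with explicit norms \cite[Thm.~3.1, Cor.~3.2]{GroeK}. A special case of the orthogonality relations had come from quantum group representations \cite[Thm.~6.14]{GroeKK}. In this paper we give a simpler proof of both results, restated below as Theorem \ref{thm:main} and Corollary \ref{cor:main}, for all parameters for which they are stated in \cite{GroeK}.

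There are two proofs in \cite{GroeK}, and we know of no later one. The first follows the treatment of the big $q$-Jacobi functions by Koelink and Stokman \cite{KoelS}. It requires two further families of eigenfunctions, a connection formula, asymptotics, the Green kernel and its poles, and a residue calculation. The same method is used for the Al-Salam--Carlitz II polynomials in \cite{Groe}. The second proof concerns the orthogonality relations only. It evaluates the inner products case by case, using a ${}_2\psi_2$-summation and a chain of other summation and transformation formulas.

Our observation is that only the norm of the constant function has to be calculated. Let $U$ be the matrix with entries $\phi_\ga(x)$, multiplied by the square roots of the masses at $x$ and at $\ga$. Its columns are orthogonal because they are eigenvectors of $L$, and its rows are orthogonal because $\phi_\ga(x)=\phi_x(\ga)$. The difference equation shows that the column norms take at most two values, so $U$ is bounded. Now $U^*U$ and $UU^*$ are diagonal, and
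\[
U(U^*U)=(UU^*)U.
\]
Since one row and one column of $U$ contain no zero, both diagonal operators are the same scalar. This gives all norms, completeness and the spectrum together. Apart from elementary Hilbert space theory and complex analysis, everything we use is proved below.

Several ingredients are known. Self-duality is used in \cite{GroeK} to deduce completeness once the norms have been found, and the series \eqref{eq:F} occurs in \cite[\S3.2]{GroeK}, where it comes from Jackson's and Heine's transformations. The proof of self-adjointness has the same outline as \cite[Prop.~2.7]{KoelS} and its analogue in \cite{Groe}. Obtaining ratios of norms from duality and a recurrence is a standard device for orthogonal polynomials, see e.g.\ \cite{Diej}, and so is the two-term action of $L$ on a Newton basis, see \cite{VineZ}. The argument with $U$ is in the spirit of Schur's lemma. Lemma \ref{lem:mass} is a special case of a known summation \cite[Exerc.~5.10]{GaspR}. We prove it by a functional equation in a parameter, as Andrews and Askey \cite{AndrA} did for Ramanujan's ${}_1\psi_1$-sum.

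Section \ref{sec:qintegral} introduces the measure and evaluates its total mass. In Section \ref{sec:spectral} we state the main results and then prove them in three steps: $L$ is self-adjoint, the functions $\phi_\ga$ are eigenvectors, and $U$ is a multiple of a unitary operator.

\emph{Notation.}
We fix $0<q<1$, write $\N=\{0,1,2,\ldots\}$, and follow the conventions of \cite{GaspR}. Thus $(x;q)_n=\prod_{k=0}^{n-1}(1-xq^k)$ for $n\in\N\cup\{\infty\}$, and $\te(x)=(x;q)_\infty(q/x;q)_\infty$. Several arguments stand for a product, as in $(x,y;q)_n$ and $\te(x,y)$. The zeroes of $\te$ are the points of $q^\Z$, and $\te(x)=-x\te(qx)=-x\te(1/x)$.

\section{The measure and a $q$-integral evaluation}\label{sec:qintegral}

For $t>0$ put
\[
X_t=-q^\N\cup tq^\Z,\qquad \int_{-1}^{\infty(t)}f(x)\,d_qx=(1-q)\sum_{x\in X_t}|x|\,f(x).
\]
The weight function and the corresponding masses are
\[
w(x)=w(x;a,b)=\frac{(-qx;q)_\infty}{(-ax,-bx;q)_\infty},\qquad m(x)=(1-q)|x|\,w(x).
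\]
We assume the following throughout, except where we explicitly let the parameters vary.

\begin{cond}\label{cond}
$t>0$, $a+b\in\R$, $ab>0$, and $(1+ax)(1+bx)>0$ for all $x\in X_t$.
\end{cond}

This covers the four cases of \cite[Condition~2.4]{GroeK}. These are: $a=\bar b\notin\R$; $0<a,b<1$; $a,b\in(q^k,q^{k-1})$ for some $k\in-\N$; and $-at,-bt\in(q^k,q^{k-1})$ for some $k\in\Z$. Indeed, in each case $1+ax$ and $1+bx$ are nonzero on $X_t$, and they are either complex conjugates or real numbers of the same sign. Since $qX_t\subset X_t$, Condition \ref{cond} gives $m>0$ on $X_t$.

Define the dual parameter
\[
s=1/abt,\qquad\text{so that}\quad t=1/abs.
\]
If $\ga\in sq^\Z$, then $x=1/ab\ga\in tq^\Z$ and $(1+a\ga)(1+b\ga)=ab\ga^2(1+ax)(1+bx)>0$. Hence \emph{the triple $(a,b,s)$ also satisfies Condition \ref{cond}}.

The weight satisfies
\begin{equation}\label{eq:pearson}
(1+qx)\,w(qx)=(1+ax)(1+bx)\,w(x).
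\end{equation}
So $m(qx)/m(x)\to q$ as $x\to0$, and $m(x)/m(qx)\to0$ as $x\to\infty$ in $X_t$. By the ratio test all moments of $m$ on $X_t$ are finite.

\begin{lemma}\label{lem:mass}
We have
\[
\int_{-1}^{\infty(t)}w(x)\,d_qx=I(a,b;t):=(1-q)\frac{(q;q)_\infty\,\te(-t,-abt)}{(a,b;q)_\infty\,\te(-at,-bt)}.
\]
\end{lemma}

Since $\te(-t)=t\,\te(-1/t)$, this is the constant $I(a,b;t)$ of \cite{GroeK}.

\begin{proof}
Keep $b$ and $t$ fixed, let $a$ vary in $\C\setminus\{0\}$, and put
\[
J(a)=\sum_{x\in X_t}(a;q)_\infty\,\te(-at)\,|x|\,w(x;a,b).
\]
The poles of $a\mapsto w(x;a,b)$ are cancelled by $(a;q)_\infty$ if $x<0$ and by $\te(-at)$ if $x>0$. The ratio test based on \eqref{eq:pearson} is locally uniform in $a$, so $J$ is holomorphic on $\C\setminus\{0\}$.

Let $a\notin q^\Z\cup-t^{-1}q^\Z$ and $h(x)=(1+x)w(x)$. By \eqref{eq:pearson},
\[
h(qx)-h(x)=x\,w(x)\bigl(b(1+ax)-(1-a)\bigr).
\]
We have $h(0)=1$, $h(-1)=0$ and $h(tq^k)\to0$ as $k\to-\infty$. So the left hand side sums to $1$ over $tq^\Z$ and also over $-q^\N$. Subtracting the two sums and using $(1+ax)w(x;a,b)=w(x;qa,b)$, we get
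\[
b\sum_{x\in X_t}|x|\,w(x;qa,b)=(1-a)\sum_{x\in X_t}|x|\,w(x;a,b),
\]
that is, $J(a)=abt\,J(qa)$. This equation determines all Laurent coefficients of $J$ from the constant one, and $a\mapsto\te(-abt)$ is a nonzero solution. Hence $J(a)=C\,\te(-abt)$ with $C$ independent of $a$. At $a=1$ all terms of $J$ vanish except the one with $x=-1$, which gives $C\,\te(-bt)=\te(-t)(q;q)_\infty/(b;q)_\infty$. Since $\te(-bt)\neq0$ by Condition \ref{cond}, the lemma follows.
\end{proof}

\section{Spectral decomposition}\label{sec:spectral}

Let $\cH_t$ be the Hilbert space of functions $f\colon X_t\to\C$ that have finite norm for the inner product $\langle f,g\rangle=\sum_{x\in X_t}f(x)\overline{g(x)}\,m(x)$. It contains all functions of at most polynomial growth. We consider the operator
\begin{gather*}
(Lf)(x)=A(x)\bigl[f(qx)-f(x)\bigr]+B(x)\bigl[f(x/q)-f(x)\bigr],\\
A(x)=\frac{(1+ax)(1+bx)}{x^2},\qquad B(x)=\frac{q(1+x)}{x^2}.
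\end{gather*}
As $B(-1)=0$, it acts on functions on $X_t$. We also apply it to entire functions, for $x\neq0$. Equation \eqref{eq:pearson} says that
\begin{equation}\label{eq:v}
v(x):=m(x)A(x)=m(qx)B(qx)>0,\qquad x\in X_t\cup X_s.
\end{equation}

Let $(D_qf)(x)=\frac{f(x)-f(qx)}{(1-q)x}$. We write $f(0^\pm)$ and $f'(0^\pm)$ for the limits of $f$ and $D_qf$ as $x\to0$ through the positive, respectively negative, points of $X_t$. The $q$-Meixner functions are
\[
\phi_\ga(x)={}_2\varphi_2\left(\genfrac{.}{.}{0pt}{}{-1/x,\,-1/\ga}{a,\,b}\,;q,ab\ga x\right),
\]
see \eqref{eq:phi} for the series, and we put $\mu(\ga)=-ab(1+\ga)$. The following two statements are \cite[Thm.~3.1, Cor.~3.2]{GroeK}.

\begin{thm}\label{thm:main}
The operator $L$ is self-adjoint on the domain
\[
\cD=\{f\in\cH_t\mid Lf\in\cH_t,\ f(0^-)=f(0^+),\ f'(0^-)=f'(0^+)\}.
\]
Its point spectrum is simple and equals $\mu(X_s)=\mu(-q^\N)\cup\mu(q^\Z/abt)$, and its spectrum is $\si(L)=\{-ab\}\cup\mu(X_s)$. For $\ga\in X_s$ we have $\phi_\ga\in\cD$ and $L\phi_\ga=\mu(\ga)\phi_\ga$.
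\end{thm}

\begin{cor}\label{cor:main}
The functions $\phi_\ga$, $\ga\in X_s=-q^\N\cup q^\Z/abt$, form an orthogonal basis of $\cH_t$. For $\ga,\la\in X_s$,
\[
\int_{-1}^{\infty(t)}\phi_\ga(x)\overline{\phi_\la(x)}\,w(x)\,d_qx
=\de_{\ga,\la}\,\frac{(q,-a\ga,-b\ga;q)_\infty}{|\ga|\,(a,b,-q\ga;q)_\infty}\,I(a,b;t).
\]
\end{cor}

The two are proved together in \S\ref{ssec:duality}.

\subsection{Self-adjointness}\label{ssec:selfadjoint}

Since $L1=0$ and $Lx=(1-q)(1-a-b-abx)$, the functions $1$ and $x$ belong to $\cD$. They serve as test functions at the origin.

\begin{lemma}\label{lem:green}
Suppose that $f,g,Lf,Lg\in\cH_t$. Then $f(0^\pm)$, $f'(0^\pm)$, $g(0^\pm)$, $g'(0^\pm)$ exist, and
\begin{equation}\label{eq:green}
\langle Lf,g\rangle-\langle f,Lg\rangle
=(1-q)^2\Bigl((f'\bar g-f\bar g')(0^-)-(f'\bar g-f\bar g')(0^+)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in X_t$ define the Casorati determinant
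\[
W(x)=v(x)\bigl(f(qx)\bar g(x)-f(x)\bar g(qx)\bigr)
=-(1-q)\,x\,v(x)\,\bigl(\bar g\,D_qf-f\,D_q\bar g\bigr)(x),
\]
and put $W(-1/q)=0$. By \eqref{eq:v},
\begin{equation}\label{eq:telescope}
m(x)\bigl(\bar g\,Lf-f\,L\bar g\bigr)(x)=W(x)-W(x/q),\qquad x\in X_t.
\end{equation}
The left hand side is absolutely summable, so $W$ has finite limits at $0^\pm$. Moreover $x\,v(x)\to\pm(1-q)$ as $x\to0^\pm$. The choice $g=1$ now shows that $D_qf$ has limits at $0^\pm$. The choice $g=x$ shows the same for $xD_qf-f$, and hence for $f$. This applies equally to $g$.

Next, $v(x)=\sqrt{A(x)B(qx)}\sqrt{m(x)m(qx)}$. As $x\to\infty$, the product $A(x)B(qx)$ stays bounded, while $\sqrt m\,f$ and $\sqrt m\,g$ tend to $0$. So $W(x)\to0$ as $x\to\infty$. The sum of \eqref{eq:telescope} over $X_t$ is therefore $W(0^-)+W(0^+)$, which is \eqref{eq:green}.
\end{proof}

\begin{prop}\label{prop:selfadjoint}
$(L,\cD)$ is self-adjoint.
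\end{prop}

\begin{proof}
The domain is dense because it contains the finitely supported functions, and $L$ is symmetric on it by \eqref{eq:green}. Let $g$ be in the domain of $L^*$. Summing \eqref{eq:telescope} with $f$ supported at one point gives $Lg=L^*g\in\cH_t$. So Lemma \ref{lem:green} applies to $g$, and the left hand side of \eqref{eq:green} vanishes for every $f\in\cD$. Taking $f=1$ gives $g'(0^-)=g'(0^+)$, and taking $f=x$ gives $g(0^-)=g(0^+)$. Hence $g\in\cD$.
\end{proof}

\subsection{Eigenfunctions}\label{ssec:eigenfunctions}

With $p_n(x)=(x+1)(x+q)\cdots(x+q^{n-1})$ and $p_0=1$, the series defining $\phi_\ga$ reads
\begin{equation}\label{eq:phi}
\phi_\ga(x)=\sum_{n=0}^\infty\al_n\,p_n(x)\,p_n(\ga),\qquad
\al_n=\frac{(-ab)^nq^{n(n-1)/2}}{(q,a,b;q)_n}\in\R.
\end{equation}
Since $|p_n(x)|\leq(1+|x|)^n$, it is entire in $x$ and $\ga$. It is real for real $x$ and $\ga$, and
\begin{equation}\label{eq:duality}
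\phi_\ga(x)=\phi_x(\ga),\qquad \phi_\ga(-1)=\phi_{-1}(x)=1.
\end{equation}
For $\ga=-q^n$ the series terminates and gives the $q$-Meixner polynomial of degree $n$.

\begin{prop}\label{prop:Lphi}
$L\phi_\ga=\mu(\ga)\phi_\ga$ on $\C\setminus\{0\}$ for every $\ga\in\C$.
\end{prop}

\begin{proof}
For $n\geq1$ we have
\[
p_n(qx)-p_n(x)=-(1-q^n)\,x\,p_{n-1}(x),\qquad (1+x)\,p_{n-1}(x/q)=q^{1-n}p_n(x).
\]
Using the first identity at $x$ and at $x/q$, and then the second, we find
\begin{align*}
Lp_n&=(1-q^n)(q^{1-n}-a-b-abx)\,p_{n-1}\\
&=-ab(1-q^n)\,p_n+q^{1-n}(1-q^n)(1-aq^{n-1})(1-bq^{n-1})\,p_{n-1}.
\end{align*}
Thus $\al_nLp_n=-ab\bigl((1-q^n)\al_np_n+\al_{n-1}p_{n-1}\bigr)$, and $Lp_0=0$. It follows that
\[
(L\phi_\ga)(x)=-ab\sum_{n=0}^\infty\al_np_n(x)\bigl((1-q^n)p_n(\ga)+p_{n+1}(\ga)\bigr),
\]
and the last factor equals $(1+\ga)p_n(\ga)$.
\end{proof}

By \eqref{eq:duality} the same equation holds in the variable $\ga\neq0$:
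\begin{equation}\label{eq:dual}
\mu(x)\phi_\ga(x)=A(\ga)\bigl[\phi_{q\ga}(x)-\phi_\ga(x)\bigr]+B(\ga)\bigl[\phi_{\ga/q}(x)-\phi_\ga(x)\bigr].
\end{equation}
The next result explains the value of $s$.

\begin{prop}\label{prop:growth}
For $\ga\in X_s$ the function $\phi_\ga$ has at most polynomial growth on $X_t$, and $\phi_\ga\in\cD$.
\end{prop}

\begin{proof}
An entire function satisfies both conditions at the origin, so by Proposition \ref{prop:Lphi} it suffices to prove the growth bound. It is clear for $\ga\in-q^\N$. For $\ga\in sq^\Z$ we have $A(\ga)\neq0$, so by \eqref{eq:dual} the bound passes from $\phi_{\ga/q}$ and $\phi_\ga$ to $\phi_{q\ga}$. We may therefore assume that $\ga\in sq^\Z$ and $\ga>1$.

Put $E_\ga(x)=(ab\ga x;q)_\infty$. From $E_\ga(qx)=E_{q\ga}(x)$ and $E_\ga=(1-ab\ga x)E_{q\ga}$ we get
\begin{equation}\label{eq:LE}
\begin{split}
LE_\ga&=\frac{ab\ga}{x}\bigl((1+ax)(1+bx)E_{q\ga}-(1+x)E_\ga\bigr)\\
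&=\mu(\ga)E_\ga+ab(1+a\ga)(1+b\ga)E_{q\ga}.
\end{split}
\end{equation}
Define
\begin{equation}\label{eq:F}
F=\sum_{n=0}^\infty\be_nE_{q^n\ga},\qquad \be_n=\frac{(-a\ga,-b\ga;q)_n}{(q;q)_n}\,(-\ga)^{-n}.
\end{equation}
As $\ga>1$, we have $\sum_n|\be_n|<\infty$, and $F$ is entire. It is not identically zero, because $F(x)/E_\ga(x)=\sum_n\be_n/(ab\ga x;q)_n\to1$ as $x\to-\infty$, by dominated convergence. Applying \eqref{eq:LE} with $q^n\ga$ in place of $\ga$ gives
\[
\be_n\bigl(L-\mu(\ga)\bigr)E_{q^n\ga}
=ab\ga\bigl((1-q^n)\be_nE_{q^n\ga}-(1-q^{n+1})\be_{n+1}E_{q^{n+1}\ga}\bigr).
\]
The sum over $n$ telescopes to zero, so $LF=\mu(\ga)F$.

The entire function $F-F(-1)\phi_\ga$ solves the same equation and vanishes at $-1$. Since $B(-1)=0$ and $A\neq0$ on $-q^\N$, it vanishes successively at $-q,-q^2,\ldots$, and hence identically. So $F(-1)\neq0$ and $\phi_\ga=F/F(-1)$.

Finally, if $x\in tq^\Z$ then $ab\ga xq^n\in q^\Z$, so that $0\leq E_{q^n\ga}(x)\leq1$ and $|F(x)|\leq\sum_n|\be_n|$. As $\phi_\ga$ is continuous on $[-1,0]$, it is bounded on $X_t$.
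\end{proof}

\subsection{Duality and unitarity}\label{ssec:duality}

For $\ga\in X_s$ put
\[
N_t(\ga)=m(\ga)\sum_{x\in X_t}\phi_\ga(x)^2\,m(x)=m(\ga)\,\|\phi_\ga\|^2.
\]

\begin{lemma}\label{lem:periodic}
The functions $\phi_\ga$, $\ga\in X_s$, are mutually orthogonal in $\cH_t$, and $N_t(q\ga)=N_t(\ga)$. In particular $N_t$ takes at most two values.
\end{lemma}

\begin{proof}
By Propositions \ref{prop:selfadjoint}, \ref{prop:Lphi} and \ref{prop:growth}, the $\phi_\ga$ are eigenvectors of a self-adjoint operator for distinct eigenvalues, so they are orthogonal. Now evaluate $\sum_{x\in X_t}\mu(x)\phi_\ga(x)\phi_{q\ga}(x)m(x)$ in two ways, by applying \eqref{eq:dual} to $\mu(x)\phi_\ga(x)$ and to $\mu(x)\phi_{q\ga}(x)$. Only functions with labels in $X_s$ occur, since $B(-1)=0$. Orthogonality gives
\[
A(\ga)\|\phi_{q\ga}\|^2=B(q\ga)\|\phi_\ga\|^2.
\]
Multiplying by $m(\ga)m(q\ga)/v(\ga)$ and using \eqref{eq:v}, we obtain $N_t(q\ga)=N_t(\ga)$.
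\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Consider the real matrix
\[
U(x,\ga)=\sqrt{m(x)m(\ga)}\;\phi_\ga(x),\qquad x\in X_t,\quad\ga\in X_s.
\]
By Lemma \ref{lem:periodic} its columns are orthogonal in the unweighted space $\ell^2(X_t)$, and their squared norms $N_t(\ga)$ are bounded. So it defines a bounded operator $U\colon\ell^2(X_s)\to\ell^2(X_t)$, and $U^*U$ is multiplication by $N_t$. By \eqref{eq:duality} the transposed matrix is the corresponding matrix for the triple $(a,b,s)$, which also satisfies Condition \ref{cond}. Hence $UU^*$ is multiplication by the function $N_s$ on $X_t$. Comparing entries in $U(U^*U)=(UU^*)U$ gives
\[
U(x,\ga)\,N_t(\ga)=N_s(x)\,U(x,\ga),\qquad x\in X_t,\quad\ga\in X_s.
\]
By \eqref{eq:duality}, $U(x,\ga)\neq0$ if $x=-1$ or $\ga=-1$. Therefore $N_t(\ga)=N_s(-1)$ for all $\ga$, and $N_s(x)=N_t(-1)$ for all $x$. So $N_t$ and $N_s$ are the same constant $N$, and Lemma \ref{lem:mass} gives
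\[
N=N_t(-1)=m(-1)\,I(a,b;t).
\]
Thus $N^{-1/2}U$ is unitary. This means that the $\phi_\ga$, $\ga\in X_s$, form an orthogonal basis of $\cH_t$ with
\[
\|\phi_\ga\|^2=\frac{m(-1)}{m(\ga)}\,I(a,b;t)
=\frac{(q,-a\ga,-b\ga;q)_\infty}{|\ga|\,(a,b,-q\ga;q)_\infty}\,I(a,b;t),
\]
which is Corollary \ref{cor:main}.

The self-adjoint operator $(L,\cD)$ is diagonal in this basis, with distinct eigenvalues $\mu(\ga)$. Its point spectrum is therefore simple and equal to $\mu(X_s)$. Its spectrum is the closure of this set, which is $\mu(X_s)\cup\{\mu(0)\}=\mu(X_s)\cup\{-ab\}$. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
It is noted in \cite[\S4]{GroeK} that the orthogonality relations survive without positivity. This also follows from the above. Fix $t>0$, and let $\Omega$ be the connected open set of all $(a,b)\in(\C\setminus\{0\})^2$ with $-abt\notin q^\Z$ and $(1+ax)(1+bx)\neq0$ on $X_t$. Let each of $\ga$ and $\la$ be of the form $-q^n$ or $q^k/abt$ with a fixed exponent. The proof of the growth bound in Proposition \ref{prop:growth} is valid on $\Omega$, with $|\ga|>1$ in place of $\ga>1$. The bound is locally uniform in $(a,b)$, because the only quantities we divide by, $F(-1)$ and $A(\ga)$, are continuous and nonzero. Hence $\int_{-1}^{\infty(t)}\phi_\ga\phi_\la\,w\,d_qx$ is holomorphic on $\Omega$. By analytic continuation from $0<a,b<1$, it is given on all of $\Omega$ by the right hand side in Corollary \ref{cor:main}, with $|\ga|$ read as $\ga$ when $\ga=q^k/abt$.
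\end{remark}

\end{document}
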